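\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\vf}{\mathfrak{v}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spf}{\mathfrak{sp}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ob}{\mathbb{O}}
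\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ab}{{\operatorname{ab}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\onto}{\twoheadrightarrow}
\newcounter{parno}
\renewcommand{\theparno}{\thesection.\arabic{parno}}
\newcommand{\parn}{\medskip\refstepcounter{parno}\noindent\textbf{\theparno.} }

\title[One dimensional representations and the Katsylo variety]{\boldmath One dimensional representations of finite $W$-algebras\\ and the Katsylo variety in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Topley proved that, for a classical Lie algebra, the irreducible components of the scheme of one dimensional representations of a finite $W$-algebra match those of the Katsylo variety. We decide when this happens in an arbitrary simple Lie algebra: it fails for exactly fourteen nilpotent orbits. For every other orbit the two schemes are isomorphic, equivariantly for the component group, and are cut out by quadrics of a uniform shape. The fourteen orbits are also exactly those for which the abelian quotient of the classical $W$-algebra is not reduced.
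\end{abstract}

\maketitle

\section{Introduction}

\parn Let $\g$ be a complex simple Lie algebra and $\{e,h,f\}$ an $\slf_2$-triple in $\g$. The finite $W$-algebra $U(\g,e)$ quantizes the Poisson algebra $S(\g,e)$ of functions on the Slodowy slice $e+\g^f$. Its one dimensional representations give rise to completely prime primitive ideals of $U(\g)$, and they are the closed points of $\E(\g,e):=\Spec U(\g,e)^\ab$. The classical counterpart of this scheme is the \emph{Katsylo variety} $e+X$, the intersection of the slice with the union of the sheets through $e$. The component group $\Gamma$ of the centraliser of $e$ acts on both. Premet \cite{Pr10} constructed a surjection
\begin{equation}\label{e:premet}
\Comp\E(\g,e)\onto\Comp(e+X)
\end{equation}
between the sets of irreducible components, which is a dimension preserving bijection on some subset.

\parn Topley \cite[Theorem~1.1]{To} showed that \eqref{e:premet} is a dimension preserving bijection when $\g$ is classical, by proving that the largest Poisson commutative quotient $S(\g,e)^\ab$ is reduced. He also noted that the statement fails for six rigid orbits in exceptional types. Our main result finds the exact range of his theorem, and throughout that range it replaces the bijection by an isomorphism.

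\begin{Theorem}\label{T:main}
For a nilpotent element $e$ of a simple Lie algebra $\g$ the following are equivalent.
\begin{enumerate}
\item The map \eqref{e:premet} is a dimension preserving bijection.
\item The algebra $S(\g,e)^\ab$ is reduced.
\item There is a $\Gamma$-equivariant isomorphism of schemes $\E(\g,e)\cong e+X$.
\item The orbit of $e$ is not one of the fourteen in Table~\ref{t:bad}.
\end{enumerate}
\end{Theorem}

\begin{table}[ht]
\begin{tabular}{c|l|l}
$\g$&rigid&induced\\\hline
$G_2$&$\tilde A_1$&\\
$F_4$&$\tilde A_2+A_1$&$C_3(a_1)$\\
$E_6$&&$A_3+A_1$\\
$E_7$&$(A_3+A_1)'$&$D_6(a_2)$\\
$E_8$&$A_3+A_1$, $A_5+A_1$, $D_5(a_1)+A_2$&$D_6(a_2)$, $E_6(a_3)+A_1$, $E_7(a_5)$, $D_7(a_1)$, $E_7(a_2)$
\end{tabular}
\caption{The fourteen orbits.}\label{t:bad}
\end{table}

\parn The isomorphism comes with equations. Put $\cc:=\g^e/[\g^e,\g^e]$, a graded $\Gamma$-module. A \emph{crossed decomposition} is a graded decomposition $\cc=\cc_0\oplus\bigoplus_C\cc_C$, where $C$ runs over the subgroups of $\Gamma$ of prime order, such that $\cc_0$ is $\Gamma$-stable, $g\cc_C=\cc_{gCg^{-1}}$, and $C$ acts trivially on $\cc_C$. Let $[C,\cc]$ be the sum of the nontrivial eigenspaces of $C$, and set
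\begin{equation}\label{e:Q}
Q:=S(\cc)\big/\big(\textstyle\sum_C\cc_C\cdot[C,\cc]\big),\qquad Z:=\Spec Q.
\end{equation}
As a set, $Z$ is the union of the linear spaces $Z_K:=(\cc_0^*\oplus\bigoplus_{C\subseteq K}\cc_C^*)^K$, for subgroups $K\subseteq\Gamma$.

\begin{Theorem}\label{T:model}
If $e$ is not in Table~\ref{t:bad}, then $\cc$ has a crossed decomposition for which $Q$ is reduced and there are $\Gamma$-equivariant isomorphisms $S(\g,e)^\ab\cong Q$ of graded algebras and $U(\g,e)^\ab\cong Q$ of filtered algebras.
\end{Theorem}

For example, for the orbit $E_8(a_7)$ we have $\Gamma=\Sy_5$, and $U(\g,e)^\ab$ has ten generators $c_{ij}=c_{ji}$ with defining relations $c_{ij}(c_{ik}-c_{jk})=0$ for distinct $i,j,k\in\{1,\dots,5\}$. Thus $\E(\g,e)$ consists of twenty-five planes and six lines through a point.

\parn We recall what was known in exceptional types. Premet and Topley \cite{PT} showed that $\E(\g,e)$ is an affine space when $e$ lies in a single sheet and is not in Table~\ref{t:bad}. For the six rigid orbits of the table it has two points \cite{Pr14,PS}. Brown and Goodwin \cite{BG} found its closed points by computer for the remaining orbits of $G_2$, $F_4$ and $E_6$. This leaves twenty-nine orbits in $E_7$ and $E_8$. For twenty-three of them we determine $\E(\g,e)$. For the other six we prove that it has additional components, but we do not describe it completely. The orbit $D_7(a_1)$ is the only induced orbit of Table~\ref{t:bad} which is absent from the list of exceptions in \cite[Table~0]{PT}.

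\parn As in \cite{To}, we bound the tangent cone of $S(\g,e)^\ab$ by quadrics and compare with the sheets. We find the quadrics in the centralisers of points of the slice, so no presentation of the $W$-algebra is needed, and a multiplicity count replaces the transversality of sheets used in \cite{To}. In exceptional types most of the quadrics come from decompositions $e=e'+e_0$ of the kind studied by Fu, Juteau, Levy and Sommers \cite{FJLS1}. Their independence comes from a decomposition of $\cc$ modelled on Namikawa's description of Poisson deformations \cite{Na}. The additional components are obtained from parabolic induction and from rational Cherednik algebras. We rely on the published tables in \cite{dG,dGE,PT,So}.

Part~1 contains the general theory and the classical types, which are also needed for some exceptional orbits. In Part~2 we finish the proof of Theorem~\ref{T:model} and then treat the fourteen orbits.

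\subsection*{Notation and conventions}
The group $G$ is adjoint, except that it is $\mathrm O_N$ or $\mathrm{Sp}_N$ in Section~\ref{s:classical}. We write $R$ for the centraliser of the triple, so that $\Gamma=R/R^\circ$. The Killing form is $\kappa$, and $\g(i)$ is the $i$-eigenspace of $\ad h$. Put
$$\Sc:=e+\g^f,\quad \bA:=S(\g,e)^\ab,\quad\bB:=U(\g,e)^\ab,\quad\F=\F(\g,e):=\Spec\bA,\quad\E:=\E(\g,e).$$
The group $R^\circ$ acts trivially on $\bA$ and $\bB$. \emph{Weight} means half the Kazhdan degree, so $\xi\in\g^e(2i)$ defines a coordinate on $\Sc$ of weight $i+1$. If $\m$ is the maximal graded ideal of $\bA$ then $\m/\m^2=\cc$, and a bar denotes classes in this space. The \emph{rank} of the sheet with rigid induction datum $(\lf,\Ob_0)$ is $\dim\z(\lf)$. Finally, $V_m$ is the simple $\slf_2$-module of highest weight $m$, and a subscript $P$ denotes extension of scalars to a commutative algebra $P$.

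\part{Quadratic models}

\section{Abelian quotients and sheets}

\subsection{Recollections}
We use three known facts.
\begin{itemize}
\item[(F1)] We have $\F_{\rm red}=e+X$, and there is a natural surjection $\bA\onto\gr\bB$ with nilpotent kernel \cite[Proposition~6.2(1), Theorem~7.3]{To}. If $\bA$ is reduced then \eqref{e:premet} is a dimension preserving bijection; the deduction in \cite[\S8.8]{To} does not depend on the type.
\item[(F2)] A sheet of rank $r$ through $e$ meets $\Sc$ in a variety of pure dimension $r$, whose components are conjugate under $\Gamma$ \cite{Ka}.
\item[(F3)] If $\g$ is exceptional and $e$ is induced and not in Table~\ref{t:bad}, then $\E^\Gamma$ is an affine space of dimension $\dim\cc^\Gamma$ \cite[Theorem~4]{PT}. By (F1) the same holds for the scheme $\F^\Gamma$.
\end{itemize}

\subsection{Centralisers and quadratic relations}
Let $\vf$ be an $\ad h$-stable complement to $[\g,e]$ in $\g$. The proof of \cite[Lemma~2.1]{GG} gives a graded isomorphism $e+\vf\cong\Sc$ which sends each point to a conjugate, and which induces the identity on the tangent space $\g/[\g,e]$. So we may regard $\F$ as a subscheme of $e+\vf$.

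\begin{Lemma}\label{L:points}
Let $x\in e+\vf_P$.
\begin{enumerate}
\item We have $x\in\F(P)$ if and only if $[x,\g_P]\cap\vf_P=0$.
\item In that case $\kappa$ identifies the centraliser $\g_P^x$ with $\Omega_\Sc\otimes P$, and $\g_P^x/[\g_P^x,\g_P^x]$ with $\Omega_\bA\otimes_\bA P$.
\item If $H\subseteq R^\circ$ is reductive then $\F(\g,e)$ is a closed subscheme of $\F(\g^H,e)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Filtering by $\ad h$-degree gives $\g_P=[x,[f,\g]_P]\oplus\vf_P$. So the condition in (1) says that the cokernel of $\ad x$ is free of rank $\dim\g^e$. This is invariant under conjugation, and we may take $\vf=\g^f$. The module $M=\{\xi\mid[x,\xi]\in\g^f_P\}$ is the orthogonal of $[x,[f,\g]_P]$, hence is identified with $\Omega_\Sc\otimes P$. Let $\nabla\phi\in M$ correspond to $d\phi$. The transverse Poisson bracket \cite[\S3]{GG} is
$$\{\phi,\psi\}(x)=\kappa(x,[\nabla\phi,\nabla\psi])=\kappa([x,\nabla\phi],\nabla\psi).$$
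All brackets vanish if and only if $[x,M]=0$, which is (1). Then $M=\g^x_P$. When we differentiate the formula at $x$, the derivatives of $\nabla\phi$ and $\nabla\psi$ are paired with $[x,M]=0$. Hence $\nabla\{\phi,\psi\}=[\nabla\phi,\nabla\psi]$, which gives (2). For (3), note that $H$ acts trivially on $\F$, and take $H$-invariants in (1).
\end{proof}

A \emph{quadratic relation} is an element of the kernel of $S^2\cc\to\m^2/\m^3$. This kernel is $\Gamma$-stable.

\begin{Lemma}\label{L:quadric}
Let $P$ be a graded quotient of $\bA$, with maximal graded ideal $\m_P$, and let $x\in\F(P)$ be the tautological point. Suppose that $p\in\m_P$ and $\xi\in\g^x_P$ satisfy $p\xi\in[\g^x_P,\g^x_P]$. Then there is a quadratic relation whose differential has image $\bar p\otimes\bar\xi$ under $\cc\otimes\cc\to(\m_P/\m_P^2)\otimes\cc$.
\end{Lemma}
\begin{proof}
Write $\bA=S(\cc)/I$ with $I\subseteq(\cc)^2$. By Lemma~\ref{L:points}(2), $p\xi$ vanishes in $(P\otimes\cc)/P\,dI$. Now reduce modulo $\m_P^2$.
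\end{proof}

\subsection{Standard points}
In this subsection $G$ is connected and $\widehat\Ob:=G/(G^e)^\circ$. We use Losev's functor $\bullet_\dagger$ from Harish-Chandra $U(\g)$-bimodules to $U(\g,e)$-bimodules \cite{Lo11a}. It is exact and monoidal, and on associated graded modules it is restriction to $\Sc$. A closed point $\eta\in\E$ gives a primitive ideal $J(\eta)$ with associated variety $\overline{Ge}$. It satisfies $J(\eta)_\dagger\subseteq\ker\eta$, and it determines the orbit $\Gamma\eta$.

Let $(\lf,\Ob_0)$ be the rigid datum of a sheet through $e$, and put $\z=\z(\lf)$. Induction produces a cover $\widehat\Ob/K$ of $Ge$. By \cite{Lo22} there is a filtered algebra $\A_\z$, free over $\C[\z]$ and with a homomorphism from $U(\g)$, whose fibres $\A_z$ exhaust the filtered quantizations of $\C[\widehat\Ob/K]$; see \cite[\S\S9.1--9.2]{To}. We call the kernels of the maps $U(\g)\to\A_z$ \emph{standard ideals}. They are parabolically induced, for any choice of parabolic, from the twists by $z$ of a fixed primitive ideal $J_0\subseteq U(\lf)$ attached to $\Ob_0$ \cite[\S8.1]{LMM}. A point $\eta$ is \emph{standard} if $J(\eta)$ is.

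\begin{Lemma}\label{L:standard}
\begin{enumerate}
\item If $e$ is rigid there is exactly one standard point. If $e$ is induced, no standard point is isolated.
\item If \eqref{e:premet} is bijective, then every closed point of $\E$ is standard, and some $\Gamma$-fixed point $\eta_0$ lies on every irreducible component.
\end{enumerate}
\end{Lemma}
\begin{proof}
The preimage of $\Sc$ in $\Spec\gr\A_\z$ maps finitely onto the intersection of $\Sc$ with the sheet \cite[\S9.4]{To}. It is graded and flat over $\z$, with central fibre the reduced set $\Gamma/K$. So it equals $\z\times\Gamma/K$, and $(\A_\z)_\dagger=\C[\z\times\Gamma/K]$. We obtain a finite map $\z\times\Gamma/K\to\E$, and the standard points are the images of these maps. This gives (1).

Let $Y$ be a component of $e+X$. It is the image of some $\z\times\{\gamma\}$; let $\E_Y$ be the image of the same set in $\E$. The map of Rees algebras is finite, so the asymptotic cone of $\E_Y$ is $Y$ as a set. A component of $\E$ containing $\E_Y$ has an equidimensional asymptotic cone lying between $Y$ and $e+X$. Hence $\E_Y$ is itself a component. If \eqref{e:premet} is bijective there are no others.

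The action of $\Gamma$ on $\C[\widehat\Ob]$ lifts to its canonical quantization $\widehat\A$ \cite[\S5.1]{LMM}, and $U(\g)$ maps to $\widehat\A^\Gamma$. Let $\eta_0$ be the resulting $\Gamma$-invariant character $U(\g,e)\to(\widehat\A^\Gamma)_\dagger=\C$. The algebra $\widehat\A^K$ quantizes $\C[\widehat\Ob/K]$, so it is some $\A_z$. The maps from $U(\g)$ agree, by uniqueness of the quantum comoment map. Thus all of $\{z\}\times\Gamma/K$ maps to $\eta_0$, and $\eta_0$ lies on every $\E_Y$.
\end{proof}

\section{From quadratic relations to isomorphisms}

\subsection{The models}
We shall meet crossed decompositions of two types.
\begin{itemize}
\item[(I)] $\Gamma$ is an elementary abelian $2$-group. In a basis of eigenvectors adapted to the decomposition, the relations of $Q$ are square-free monomials. We require that, whenever $\cc_C\neq0$, no relation has both factors in $[C,\cc]$.
\item[(II)] $\Gamma=\Sy_n$ with $n\geq3$. For each transposition $s$ the space $\cc_{\langle s\rangle}$ has a basis vector $c_s$, and $\Gamma$ permutes these vectors. All other $\cc_C$ vanish, except possibly $\cc_{\Z_3}$ when $n=3$.
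\end{itemize}
Within type (II) we need two cases.
\begin{itemize}
\item[(IIa)] $\cc_0=0$ and the $c_s$ have weight $2$. If $\cc_{\Z_3}\neq0$, it is spanned by an invariant $a$ of weight $2$ and a vector $b$ of weight $3$ affording the sign character.
\item[(IIb)] $n=3$, $\cc_{\Z_3}=0$, and $\cc_0$ contains the two dimensional simple module.
\end{itemize}

\begin{Lemma}\label{L:reduced}
In types {\rm(I)} and {\rm(II)} the algebra $Q$ is reduced.
\end{Lemma}
\begin{proof}
Type (I) is clear. In type (II), define the \emph{support} of a monomial to be the subgroup generated by those $C$ for which it has a factor in $\cc_C$. The relations respect supports, so $Q=\bigoplus_KQ_K$. Moreover $Q_K$ vanishes on $Z_{K'}$ unless $K\subseteq K'$. By considering a minimal $K$ occurring in a nilpotent element, it suffices to show that $Q_K\to\C[Z_K]$ is injective.

A monomial with support $K$ annihilates $gq-q$ for all $g\in K$ and $q\in Q$. So its factors from $\cc_0$ may be replaced by their $K$-averages. If it involves both $\cc_{\Z_3}$ and some $c_s$, we may average the former factors and replace each $c_s$ by $c_{(12)}$. Otherwise view the factors $c_{(ij)}$ as the edges of a multigraph. The relation $c_{(ij)}c_{(jk)}=c_{(ij)}c_{(ik)}$ turns a spanning tree of a connected component into a prescribed star, after which the other edges can be moved freely within that component. So the product depends only on $K$ and on the number of edges in each component. Thus $Q_K$ is spanned by elements which restrict to distinct monomials on $Z_K$.
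\end{proof}

\begin{Lemma}\label{L:division}
In types {\rm(I)} and {\rm(IIb)}, let $C=\langle s\rangle$ with $\cc_C\ne0$, and let $\{y_i\}$ be a basis of $[C,\cc]$. If $r_i\in Q$ satisfy $sr_i=-r_i$ and $y_ir_j=y_jr_i$, then there is an $\ell\in Q$ with $r_i=\ell y_i$ for all $i$.
\end{Lemma}
\begin{proof}
In type (I) take the $y_i$ among the variables. By the multigrading we may assume that $r_i=\alpha_i\mu y_i$ for a Laurent monomial $\mu$, where $\alpha_i=0$ unless $\mu y_i$ is a nonzero monomial of $Q$. Say $\alpha_1\neq0$. Since $r_1$ is odd, it is divisible by some $y_j$. Then $y_1r_j=y_jr_1\ne0$, and this forces $\mu$ to be a monomial. If $\mu y_i\ne0$ then $\mu y_1y_i\neq0$, because the relations are quadratic and $y_1y_i\neq0$. So $\alpha_i=\alpha_1$, and $\ell=\alpha_1\mu$ works.

In type (IIb) let $t,t'$ be the other two transpositions. The $y_i$ and $r_i$ vanish at all $s$-fixed points, so only $Z_1$, $Z_{\langle t\rangle}$ and $Z_{\langle t'\rangle}$ matter. On each of these the $y_i$ are linear forms, not all zero, and the $r_i$ vanish on their common kernel. Hence there are unique polynomial solutions $\ell_1,\ell_t,\ell_{t'}$ there. Extend $\ell_1$ by the projection to $Z_1=\cc_0^*$. By hypothesis $s$ acts nontrivially on $Z_1\cap Z_{\langle t\rangle}=Z_1^t$, so $\ell_t=\ell_1$ on this space. Thus $\ell_t-\ell_1=c_tq_t$ on $Z_{\langle t\rangle}$ for some $q_t\in Q$, and likewise for $t'$. Take $\ell=\ell_1+c_tq_t+c_{t'}q_{t'}$.
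\end{proof}

\subsection{The criterion}

\begin{Proposition}\label{P:criterion}
Suppose that $\cc$ has a crossed decomposition of type {\rm(I)}, {\rm(IIa)} or {\rm(IIb)} such that:
\begin{itemize}
\item[(a)] each space $\cc_C\cdot[C,\cc]$ consists of quadratic relations;
\item[(b)] for each $d$, the group $\Gamma$ has at least as many orbits on the $d$-dimensional components of $e+X$ as on those of $Z$.
\end{itemize}
Then the conclusion of Theorem~\ref{T:model} holds.
\end{Proposition}
\begin{proof}
\emph{Step (i): the tangent cone.} By (a) there is a surjection $\phi:Q\onto\gr_\m\bA$. We show by descending induction on $d$ that every $d$-dimensional component of $Z$ lies in the tangent cone of a $d$-dimensional component of $e+X$. Let $I\subseteq\bA$ be the ideal of the union of the components of dimension greater than $d$. By induction, $\phi^{-1}(\gr I)$ vanishes on the components of $Z$ of dimension greater than $d$. Since $Q$ is reduced, the module $\gr I$ has dimension at most $d$, and its $d$-cycle is bounded by the sum of the $d$-dimensional components of $Z$, each taken once.

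On the other hand, the cycle of an associated graded module is additive and independent of the good filtration. So the cycle of $\gr I$ dominates the sum of the tangent cones of the $d$-dimensional components of $e+X$. These cones are therefore unions of components of $Z$, and no two share a component. By (b) and equivariance, every $d$-dimensional component of $Z$ occurs. This completes the induction. As $Q$ is reduced, $\phi$ is an isomorphism. In particular $\bA$ is reduced, and $\gr\bB=\bA$ by (F1).

We now treat $\bA$, and afterwards $\bB$. Lift $\cc$ equivariantly, respecting weights. For a subgroup $C$, let $\tilde y_i$ be the lifts of a homogeneous eigenbasis $y_i$ of $[C,\cc]$. They generate the ideal of the $C$-fixed subscheme. It suffices to lift each homogeneous $c\in\cc_C$ to an element $\tilde c$ of the same weight which annihilates this ideal. Indeed, such lifts can be made equivariant by averaging, and they then define a map from $Q$ which is an isomorphism on associated graded algebras.

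\emph{Step (ii): types {\rm(I)} and {\rm(IIb)}.} Let $\tilde c\in\bA$ be a $C$-invariant lift with all $\tilde c\tilde y_i\in\m^k$, where $k\geq3$. The classes $r_i$ of these products in $\m^k/\m^{k+1}$ satisfy the hypotheses of Lemma~\ref{L:division}. We may take the resulting $\ell$ to be $C$-invariant, of degree $k-1$ and of the weight of $c$. Subtracting a lift of $\ell$ from $\tilde c$ replaces $k$ by $k+1$. The products have fixed weights, so they vanish after finitely many steps. For $\bB$ we argue in the same way with the Kazhdan filtration, using $\gr\bB=Q$; each step lowers the bound on the degrees of the products.

\emph{Step (iii): type {\rm(IIa)}.} The relations have weight at most $5$, while $\m^3$ begins in weight $6$. So they hold in $\bA$. In $\bB$ choose equivariant lifts which vanish at the point $\eta_0$ of Lemma~\ref{L:standard}. Suppose that multiplication by $\tilde c$ preserves the span of the $\tilde y_i$. On a component of $\E$ where some $\tilde y_i\ne0$, the values of $\tilde c$ are eigenvalues of this operator. So $\tilde c$ is constant there, equal to $\tilde c(\eta_0)=0$. As $\bB$ is reduced, it follows that $\tilde c\tilde y_i=0$ for all $i$.

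If $c$ and $y_i$ have weight $2$, then $\tilde c\tilde y_i$ has weight at most $3$ and lies in a nontrivial eigenspace of $C$. So it lies in the required span. Only products involving $\tilde b$ remain. Let $\sigma=\sum\tilde c_s$, and let $v_\pm$ be nontrivial $\Z_3$-eigenvectors in the span of the $\tilde c_s$, exchanged by a transposition. The product $\tilde bv_+$ has weight at most $4$, so it equals $\ell v_+$ with $\ell\in\C+\C\sigma$. Then $\tilde bv_-=-\ell v_-$, whence $\ell v_+v_-=0$. Since $\sigma v_+v_-$ has nonzero image in $Q$, we get $\ell=0$. Finally $\tilde c_s\tilde b=\frac13\sigma\tilde b$ has weight at most $4$ and affords the sign character, so it is a multiple of $\tilde b$.
\end{proof}

\section{Classical Lie algebras}\label{s:classical}

In any type, if $e$ lies in a sheet of rank $\dim\cc$, then $\bA$ and $\bB$ are polynomial algebras by (F1), and Theorem~\ref{T:model} holds with $\cc=\cc_0$. This covers type $A$ \cite[Theorem~3.3]{Pr10}. In this section $\g=\so_N$ or $\spf_N$.

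\subsection{Generators and relations}
Let $M_1,\dots,M_n$ be the Jordan blocks of $e$, of sizes $\lambda_1\geq\dots\geq\lambda_n$. Put $\lambda_{n+1}=0$, $d_i=\lambda_i-\lambda_{i+1}$ and $d_0=\infty$. Call $i$ \emph{self-dual} if $\lambda_i$ is odd (for $\so_N$) or even (for $\spf_N$). The form is then nondegenerate on $M_i$, and $\epsilon_i\in R$ denotes the element acting by $-1$ on $M_i$ and by $1$ on the other blocks. These elements generate $\Gamma$. Let $\Delta$ be the set of $j<n$ such that $j$ and $j+1$ are self-dual and $d_{j\pm1}>0$.

For $j\in\Delta$ let $y_j\in\cc$ be the class of $\pi-\pi^*$, where $\pi:M_j\to M_{j+1}$ commutes with $e$ and matches the lowest weight vectors. By \cite[Theorem~6]{PT}, the $y_j$ and $\sum\lfloor d_i/2\rfloor$ invariant vectors form a basis of $\cc$. The element $\epsilon_i$ negates $y_j$ exactly when $i\in\{j,j+1\}$, so the characters of the $y_j$ are independent.

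Let $P$ be the polynomial ring in variables $x_{i,r}$, with $1\leq i\leq n$ and $1\le r\le d_i/2$. Put
$$q_i(u)=u^{d_i}+\sum_rx_{i,r}u^{d_i-2r},\qquad f_i=q_iq_{i+1}\cdots q_n.$$
Let $x\in\Sc(P)$ act on $M_i$ as the point with characteristic polynomial $f_i$ of the Kostant slice of $\so_{\lambda_i}$ (for odd $\lambda_i$) or $\spf_{\lambda_i}$ (for even $\lambda_i$). Then $M_{i,P}\cong P[u]/(f_i)$, with $u$ acting as $x$. Since $f_{i+1}$ divides $f_i$, the centraliser in $\mathfrak{gl}_N$ has constant dimension, and by semicontinuity so has the centraliser in $\g$. Thus $x$ embeds $\Spec P$ in $\F^\Gamma$. Counting generators, we see that $\F^\Gamma=\Spec P$ and that the $x_{i,r}$ form a basis of $\cc^\Gamma$. Set $x_i=q_i(0)$ if $1\le i\le n$ and $d_i>0$. All other symbols $x_i$, $y_i$ are zero.

\begin{Lemma}\label{L:classical}
The monomials $x_iy_{i\pm1}$ and $y_iy_{i+1}$ are quadratic relations.
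\end{Lemma}
\begin{proof}
Let $j\in\Delta$. A $P[u]$-linear map $\phi$ between blocks gives the element $\phi-\phi^*$ of $\g^x_P$, and we suppress $\phi^*$ from the notation. Let $\pi$ be the projection $M_{j,P}\to M_{j+1,P}$. The derived algebra of $\g^x_P$ contains $u\pi$, the bracket of $\pi$ with $x|_{M_j}$. It also contains $q_{j\pm1}\pi$, which factors through the block $j-1$ or $j+2$ (or vanishes, when there is no block $j+2$). The same holds for all $P[u]$-multiples of these maps. So the derived algebra contains $x_{j\pm1}\pi$. Apply Lemma~\ref{L:quadric} and project to the eigenspace of $y_j$, which in $S^2\cc$ is $\cc^\Gamma y_j$. This gives the relations $x_{j\pm1}y_j$.

Now let $j,j+1\in\Delta$. Let $l>m>k$ be the sizes of $M_j,M_{j+1},M_{j+2}$, and $w_1,w_2,w_3$ their lowest weight vectors. This time take for $P$ the quotient $\C[\delta]/(\delta^2)$ of $\bA$ in which $y_j\mapsto\delta$ and the other generators vanish. Then $x=e+\delta v$, where $v$ has $\ad h$-degree $m-l$, exchanges $M_j$ and $M_{j+1}$, and kills the other blocks. The $P[u]$-module $M=(M_j\oplus M_{j+1})_P$ has defining relations
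$$u^mw_2=\alpha\delta u^{m-1}w_1,\qquad u^lw_1=\beta\delta u^{m-1}w_2.$$
Here $\alpha=\Tr(\pi v)$, which is nonzero because $\kappa(y_j,v)\neq0$.

The element $e|_{M_{j+1}}\in\g^e$ lifts to $\zeta\in\g^x_P$, with a $\delta$-term of the same shape and degree as $v$. Thus $\zeta w_1=0$ and $\zeta w_2=uw_2+\gamma\delta w_1$. Applying $\zeta$ to the first relation gives $\gamma=-\alpha$. For $i=1,2$ let $\phi_i:M\to M_{j+2,P}$ send $w_i$ to $w_3$ and the other generator to $0$. Then $\phi_1\zeta=-\alpha\delta\phi_2$ lies in the derived algebra, and $\phi_2$ lifts $y_{j+1}$. By Lemma~\ref{L:quadric} some quadratic relation involves $y_jy_{j+1}$. No other quadratic monomial has the same character, so $y_jy_{j+1}$ is a relation.
\end{proof}

Whenever $i,i+1$ are self-dual and $d_i>0$, attach the span of $x_i,y_i$ to $C=\langle\epsilon_i\epsilon_{i+1}\rangle$, where $\epsilon_{n+1}=1$ for $\spf_N$. Then $[C,\cc]$ is spanned by $y_{i\pm1}$. Put the remaining variables in $\cc_0$. This is a crossed decomposition of type (I), whose relations are those of Lemma~\ref{L:classical}.

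\subsection{Comparison with the sheets}
It remains to check condition (b) of Proposition~\ref{P:criterion}. Each component of $Z$ has the form
$$Z(J)=\{y_j=0\text{ for }j\notin J,\quad x_{j\pm1}=0\text{ for }j\in J\},$$
where $J\subseteq\Delta$ contains no two consecutive integers.

The sheets through $e$ correspond bijectively to the maximal sequences of the following moves, taken up to reordering, and the rank is the number of moves \cite{PT}, \cite[Proposition~8.3]{To}. A move of the first kind at $i$ lowers $d_i$ by $2$. A move of the second kind at $j\in\Delta$ requires $d_j=0$, and lowers $d_{j-1}$ and $d_{j+1}$ by $1$.

Given $J$, for each $j\in J$ reduce $d_j$ to $0$ and make a move of the second kind at $j$. Then make all possible moves of the first kind. Put $n_i=|J\cap\{i-1,i+1\}|$, which is at most $1$ when $d_i$ is odd. The number of moves is
$$|J|+\sum_{i\geq1}\lfloor(d_i-n_i)/2\rfloor=\dim Z(J).$$
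Suppose that a further move is possible, necessarily of the second kind, at some $j$. The parts indexed by $J\cup(J+1)$ are no longer self-dual, so $j\in\Delta$ and $j,j\pm1\notin J$. For $i=j\pm1\geq1$ the number $d_i-n_i$ is odd, so $x_i$ vanishes on $Z(J)$. Hence $Z(J)\subsetneq Z(J\cup\{j\})$. Thus every component $Z(J)$ yields a sheet of rank $\dim Z(J)$. The set $J$ consists of the indices $j$ used more than $d_j/2$ times, so distinct components yield sheets with nonconjugate Levi subalgebras. This proves (b), and hence Theorem~\ref{T:model} for classical $\g$.

\part{Exceptional Lie algebras}

\section{Splittings and walls}

A \emph{splitting} of $e$ consists of a simple subalgebra $\af$ with a principal triple $\{e_0,h_0,f_0\}$, and a triple $\{e',h',f'\}$ centralising $\af$, such that the two triples add up to $\{e,h,f\}$ and
$$\dim Ge=\dim Ge'+\dim\af-\rk\af.$$
The last condition comes from \cite{FJLS1}. It says that $e$ and $e'$ have kernels of equal dimension on $\af^\perp$. The centre of the connected subgroup $G_\af$ with Lie algebra $\af$ lies in $R$.

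\begin{Lemma}\label{L:split}
Consider a splitting with $\af=\spf_{2k}$ or $\slf_3$. Let $\xi\in\g^e$ lie in a sum of copies of the natural $\af$-module and its dual. If $\af=\spf_{2k}$ then $\overline{e_0^{2k-1}}\,\bar\xi$ is a quadratic relation. If $\af=\slf_3$ then so are $\bar e_0\bar\xi$ and $\overline{e_0^2}\,\bar\xi$.
\end{Lemma}
\begin{proof}
Put $\vf=\af^{f_0}\oplus(\af^\perp)^{f'}$. Filtering by $\ad h'$-degree shows that $\g=[\g,e]+\vf$, and the sum is direct by dimension. Write the tautological point of $\F\subseteq e+\vf$ as $x=e'+x_0+w$, with $x_0\in\af_\bA$ and $w\in(\af^\perp)_\bA^{f'}$. If $\zeta\in\af_\bA$ commutes with $x_0$ then $[\zeta,x]=[\zeta,w]\in\vf_\bA$, so $[\zeta,w]=0$ by Lemma~\ref{L:points}(1). Taking $\zeta=x_0$ gives $\det(x_0)\,\kappa(\xi,w)=0$. For $\slf_3$, taking also $\zeta=x_0^2-\frac13\Tr x_0^2$ gives $\Tr(x_0^2)\,\kappa(\xi,w)=0$. The linear terms of these invariants are nonzero multiples of the stated powers of $e_0$.
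\end{proof}

The variety $\widehat X=\Spec\C[\widehat\Ob]$ is finite over $\overline{Ge}$. It is Cohen--Macaulay, and the invariant volume form trivialises its canonical sheaf \cite{Br}. Its $G$-orbits have even codimension, and we call those of codimension two \emph{walls}. Let $\cc_+$ be the image of $\g^e(>0)$ in $\cc$.

\begin{Lemma}\label{L:walls}
There is a decomposition $\cc_+=\bigoplus_\Lc\cc_\Lc$ into nonzero subspaces, indexed by the walls and permuted accordingly by $\Gamma$. For any splitting, the image of $\af^{e_0}$ is one of the summands $\cc_\Lc$. Its wall lies over the orbit of $e'+e_1$, with $e_1$ subregular nilpotent in $\af$.
\end{Lemma}
\begin{proof}
We have $\cc_+^*=\operatorname{Hom}((G^e)^\circ,\mathbb G_a)=H^1(\widehat\Ob,\Oc)^G$. As $\widehat X$ is affine and Cohen--Macaulay, the orbits of codimension at least four do not contribute to the local cohomology sequence, and
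$$H^1(\widehat\Ob,\Oc)=\bigoplus_\Lc H^0\big(\Lc,\mathcal H^2_\Lc(\Oc)\big).$$
Taking $G$-invariants and dualising gives the decomposition. The sheaf $\mathcal H^2_\Lc(\Oc)$ contains $\mathcal Ext^2(\Oc_\Lc,\omega_{\widehat X})=\omega_\Lc$. This has an invariant section because $\Lc$ covers a nilpotent orbit, so $\cc_\Lc\neq0$.

Given a splitting, let $Y$ be the connected component of the preimage of $e'+\g^{f'}$ in $\widehat X$ which contains the base point. The map $G\times Y\to\widehat X$ is smooth, so $Y$ is normal of dimension $\dim\af-\rk\af$. Hence the $G_\af$-orbit $Y^\circ$ of the base point is dense in $Y$. So $Y$ is a finite cover of $e'+\mathcal N(\af)$, where $\mathcal N(\af)$ is the nilpotent cone, and the centre of $G_\af$ is transitive on the fibres. For $n\in\mathcal N(\af)$ the kernel of $e'+n$ on $\af^\perp$ has constant dimension, by semicontinuity. Therefore $Y\cap\widehat\Ob=Y^\circ$, and $Y$ meets exactly one wall $\Lc$, the one over the subregular orbit.

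Restricting invariant cohomology classes to $Y^\circ$ amounts to restricting characters to $\af^{e_0}$. This map kills the summands of the other walls, since they do not meet $Y$. It is injective on $\cc_\Lc^*$, by flat base change along $G\times Y\to\widehat X$. Dualising gives the claim.
\end{proof}

\section{Orbits lying in several sheets}

\subsection{The data}
Let $\g$ be exceptional and suppose that $e$ is not in Table~\ref{t:bad}. If $e$ lies in a single sheet then its rank is $\dim\cc$ \cite{dG}, and Theorem~\ref{T:model} holds by the first remark of Section~\ref{s:classical}. The remaining orbits are listed in Tables~\ref{t:two} and~\ref{t:three}. The ranks of the sheets are taken from \cite{dGE}, the number $c=\dim\cc$ and the weights of $\cc$ from \cite{dG}, and $c_\Gamma=\dim\cc^\Gamma$ from \cite[\S5]{PT}.

\begin{table}[ht]\small
\begin{tabular}{c|c|c|c|c||c|c|c|c|c}
$\g$&$e$&$c,c_\Gamma$&ranks&$e'$&$\g$&$e$&$c,c_\Gamma$&ranks&$e'$\\\hline
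$F_4$&$F_4(a_1)$&4,3&3,3&&$E_8$&$E_8(a_3)$&7,5&6,5&$E_7$\\
$F_4$&$F_4(a_2)$&3,2&2,2&$C_3$&$E_8$&$E_8(a_4)$&6,4&5,4&\\
$E_6$&$E_6(a_3)$&5,3&4,3&$A_5$&$E_8$&$E_8(b_4)$&5,4&4,3&$E_7(a_1)$\\
$E_7$&$E_7(a_3)$&6,4&5,4&$D_6$&$E_8$&$E_8(a_5)$&5,3&4,3&$D_7^*$\\
$E_7$&$E_6(a_1)$&5,3&4,3&&$E_8$&$D_7(a_2)$&3,2&2,2&\\
$E_7$&$E_7(a_4)$&4,3&3,2&$D_6(a_1)$, $(D_5{+}A_1)^*$&$E_8$&$D_5{+}A_2$&3,2&2,1&$E_7(a_4)$, $(A_6{+}A_1)^*$\\
$E_7$&$E_6(a_3)$&3,2&2,2&$(A_5)'$&$E_8$&$E_6(a_1)$&4,3&3,3&\\
$E_7$&$A_4$&3,2&2,2&&$E_8$&$E_7(a_4)$&3,2&2,2&$D_6(a_1)$\\
$E_7$&$A_3{+}A_2$&2,1&1,1&$D_4(a_1){+}A_1$&$E_8$&$E_6(a_3)$&3,2&2,2&$A_5$\\
&&&&&$E_8$&$A_3{+}A_2$&2,1&1,1&$D_4(a_1){+}A_1$
\end{tabular}
\caption{Orbits in several sheets with $\Gamma=\Sy_2$.}\label{t:two}
\end{table}

\begin{table}[ht]\small
\begin{tabular}{c|c|c|c|c|c|c}
$\g$&$e$&$n$&$c,c_\Gamma$&ranks&$e'$&type\\\hline
$G_2$&$G_2(a_1)$&3&3,1&1,1&$\tilde A_1$&IIa\\
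$F_4$&$F_4(a_3)$&4&6,1&2,1,1&$C_3(a_1)$&IIa\\
$E_8$&$E_8(a_7)$&5&10,1&2,2,1,1&$E_7(a_5)$&IIa\\
$E_7$&$D_4(a_1)$&3&3,1&1,1&$(A_3+A_1)'$&IIa\\
$E_8$&$D_4(a_1)$&3&3,1&1,1&$A_3+A_1$&IIa\\
$E_8$&$E_8(b_6)$&3&5,2&2,2,1&$A_7^*$, $E_6(a_1)^*$&IIa\\
$E_6$&$D_4(a_1)$&3&5,1&2,2,1&$A_3+A_1$&IIb\\
$E_7$&$E_7(a_5)$&3&6,2&3,3,2&$D_6(a_2)$&IIb\\
$E_8$&$E_8(b_5)$&3&7,3&4,4,3&$E_7(a_2)$&IIb\\
$E_8$&$E_8(a_6)$&3&6,2&3,3,2&$D_6^*$&IIb
\end{tabular}
\caption{Orbits in several sheets with $\Gamma=\Sy_n$, $n\ge3$.}\label{t:three}
\end{table}

The columns headed $e'$ list splittings. In each case the dimension condition is read off from the dimensions of the orbits. When $\af$ is symplectic we write $s$ for the central involution of $G_\af$, and $\g=\g_+\oplus\g_-$ for its eigenspace decomposition.

For an unstarred entry, $\af$ is a long root $\slf_2$. Then $\g_-$ is a sum of natural modules. The image of $s$ in $\Gamma$ is a transposition, which appears in Sommers' tables \cite{So} with the label $e'+A_1$. The starred entries are as follows; see \cite{So} again for the subalgebras of maximal rank.
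\begin{itemize}
\item For $E_7(a_4)$ in $E_7$, and for $E_8(a_5)$ and $E_8(a_6)$, the algebra $\g_+$ is $\so_{12}\oplus\slf_2$ or $\so_{16}$. The orthogonal part of $e$ has partition $(9,3)$, $(13,3)$ and $(11,5)$ respectively. We take $\af=\so_3\cong\spf_2$ or $\af=\so_5\cong\spf_4$, acting on the smaller block. As $\g_-$ is a sum of half-spin modules, it is again a sum of natural modules for the symplectic algebra $\af$.
\item For $D_5+A_2$ we use $G_2\oplus\af\oplus\slf_2\subseteq E_7\oplus\slf_2$, with $\af\cong\slf_2$ and $e'$ principal in $G_2\oplus\slf_2$. Under $G_2\oplus\af$ we have $\mathbf{56}=\mathbf{14}\otimes V_1\oplus\mathbf 7\otimes V_3$. So $\g$ has a summand $V_1\otimes V_1$ for the two triples of the splitting. It contains the line $\g^e(0)$, whose image spans $[\Gamma,\cc]$.
\item For $E_8(b_6)$ the first splitting has $\af=\spf_2$, with $e'$ principal in the first factor of $\spf_8\oplus\spf_2\subseteq\so_{16}=\g_+$. The second has $\af=\slf_3$ and $e'\in E_6$, inside $E_6\oplus\slf_3=\g^{\Z_3}$.
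\end{itemize}

\begin{Lemma}\label{L:b6}
For the first splitting of $E_8(b_6)$, the space $[\langle s\rangle,\cc]$ is spanned by classes of vectors lying in natural $\af$-modules.
\end{Lemma}
\begin{proof}
Write $\Lambda_0^i$ for the primitive part of $\Lambda^i\C^8$. Then
$$\g_+=\spf_8\oplus\af\oplus(\Lambda^2_0\otimes V_2),\qquad\g_-=(\Lambda^3_0\otimes V_1)\oplus(\C^8\otimes V_3).$$
As $\g_-$ is simple over $\g_+$, the component $(\Lambda_0^2\otimes V_2)\otimes(\Lambda^3_0\otimes V_1)\to\C^8\otimes V_3$ of the bracket is a nonzero multiple of contraction tensored with the Cartan product.

Choose a basis $v_0,\dots,v_7$ of $\C^8=V_7$ with $e'v_i=v_{i-1}$. The summand $V_4\subseteq\Lambda^2_0$ has as highest weight vector the form $\omega(v_i,v_j)=(-1)^i\delta_{i+j,9}$. The summand $V_3\subseteq\Lambda_0^3$ has highest weight vector
$$v_0v_3v_6-2v_0v_4v_5-v_1v_2v_6+v_1v_3v_5-v_2v_3v_4.$$
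Their contraction is $-3v_0$. So the bracket induces a nonzero multiple of the Cartan product $(V_4\otimes V_2)\otimes(V_3\otimes V_1)\to V_7\otimes V_3$. This is multiplication of bihomogeneous polynomials, and it has no zero divisors. Each factor on the left contains a nonzero vector of $\g^e(2)$. Their bracket has a nonzero component in the line $\g^e(4)\cap(V_7\otimes V_3)$. The rest of $\g^e\cap(V_7\otimes V_3)$ has weight at least $4$, whereas $\cc$ has weights $2$ and $3$ only. The lemma follows.
\end{proof}

By Lemma~\ref{L:split}, every listed splitting with $\af=\spf_{2k}$ now provides an $s$-invariant class
\begin{equation}\label{e:cs}
c_s:=\overline{e_0^{2k-1}}\quad\text{such that $c_s\cdot[\langle s\rangle,\cc]$ consists of quadratic relations.}
\end{equation}

\subsection{Nonabelian component groups}

\begin{Proposition}\label{P:nonabelian}
Theorem~\ref{T:model} holds for the orbits in Table~\ref{t:three}.
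\end{Proposition}
\begin{proof}
The centraliser of $s$ in $\Gamma$ fixes $c_s$. This is clear for $n=3$, and for $n>3$ it holds because $\af$ is the only ideal $\slf_2$ of $\g_+$. So \eqref{e:cs} gives one vector for each transposition. We claim that these vectors are linearly independent.

Suppose first that $e$ is distinguished and $\af=\slf_2$. Then $\g^e(2)$ embeds in $\cc$, and the line $\C e_0$ determines $\af$ by the action of $\ad f$, hence determines $s$. So the vectors $c_s$ are pairwise nonproportional. By Lemma~\ref{L:walls} they span distinct summands, and the claim follows.

For $D_4(a_1)$, $E_8(a_6)$ and $E_8(b_6)$, every orbit of codimension two in $\overline{Ge}$ arises from a listed splitting. These are the orbit $Ge'$ for $D_4(a_1)$, the orbit $D_7(a_1)$ for $E_8(a_6)$, and the orbits $A_7$ and $E_6(a_1)+A_1$ for $E_8(b_6)$. The centraliser of a point of such an orbit is transitive on the branches of $\overline{Ge}$ there \cite{FJLS1}, so the walls over it are $\Gamma$-conjugate. By Lemma~\ref{L:walls}, $\cc_+$ is spanned by the translates of the images of the spaces $\af^{e_0}$. This gives $3$, $6$ and $3+2$ spanning vectors respectively. In each case the number equals $\dim\cc_+$, so the vectors form a basis, and the claim is proved.

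For $E_8(b_6)$ let $\cc_{\Z_3}$ be spanned by $a=\bar e_0$ and $b=\overline{e_0^2}$, taken from the second splitting. The vector $a$ is invariant, and $b$ affords the sign character because $c_\Gamma=2$. The nontrivial $\Z_3$-eigenspaces of $\g$ are sums of natural and dual $\slf_3$-modules, so Lemma~\ref{L:split} applies to them. In all cases let $\cc_0$ be a graded $\Gamma$-stable complement. We obtain a crossed decomposition of type (II) which satisfies (a) of Proposition~\ref{P:criterion}.

In the first six rows $\cc_0=0$. Up to conjugacy, the components $Z_K$ and their dimensions are as follows:
\begin{align*}
n=3:&\quad\Sy_2\ (1),\ \Sy_3\ (1);&
n=4:&\quad\Sy_2^2\ (2),\ \Sy_3\ (1),\ \Sy_4\ (1);\\
E_8(b_6):&\quad\Z_3\ (2),\ \Sy_3\ (2),\ \Sy_2\ (1);&
n=5:&\quad\Sy_2^2\ (2),\ \Sy_3\times\Sy_2\ (2),\ \Sy_4\ (1),\ \Sy_5\ (1).
\end{align*}
These dimensions agree with the ranks, so (b) holds by (F2).

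In the last four rows $c=c_\Gamma+4$. If $\cc_0$ did not contain the two dimensional simple module, then $Z_1$ would be the only component of $Z$ of dimension at least $c-3$. By Lemma~\ref{L:reduced}, $\bA$ would have multiplicity one at $\m$. This is impossible, as there are two sheets of rank $c-3$. So the type is (IIb). Up to conjugacy the components are $Z_1$, $Z_{\Sy_2}$ and $Z_{\Sy_3}$, of dimensions $c-3$, $c-3$ and $c_\Gamma$. Again (b) holds.
\end{proof}

\subsection{Component groups of order two}

\begin{Proposition}\label{P:two}
Theorem~\ref{T:model} holds for the orbits in Table~\ref{t:two}.
\end{Proposition}
\begin{proof}
Put $\cc^-=[\Gamma,\cc]$, and call a homogeneous $\bar p\in\cc^\Gamma$ \emph{good} if $\bar p\,\cc^-$ consists of quadratic relations. Any $k\geq1$ independent good vectors span the summand $\cc_\Gamma$ of a crossed decomposition of type (I), and $Z$ then has components of dimensions $c-k$ and $c_\Gamma$. By Proposition~\ref{P:criterion} and the table, we need $k=2$ for $E_7(a_4)$ in $E_7$, for $D_5+A_2$ and for $E_8(b_4)$, and we need $k=1$ otherwise.

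By \eqref{e:cs} and Lemma~\ref{L:walls}, each listed splitting gives a nonzero good vector, and two splittings with different orbits $Ge'$ give independent ones. It remains to find a good vector in the six rows without a splitting, and a second one for $E_8(b_4)$.

Let $P=\C[\F^\Gamma]$, a polynomial ring by (F3), with tautological point $x$. Suppose that an involution $s\in R$ lifts the generator of $\Gamma$. By Lemma~\ref{L:quadric}, $\bar p$ is good as soon as $p\xi\in[\g^x_P,\g^x_P]$ for elements $\xi\in(\g_-)^x_P$ whose classes span $\cc^-$.

\emph{Case (i): $F_4(a_1)$, $E_8(a_4)$, and $E_6(a_1)$ in $E_7$.} We may choose $s$ so that $e$ is regular in $\g_+=\so_9$, $\so_{16}$ and $\slf_8$ respectively \cite{So}. In each case we give a space of diagonal elements $z$, of dimension $c_\Gamma$. Its generic member is regular in $\g_+$ and is killed by $\dim\g^e-\rk\g$ roots $\pm\beta_i$ of $\g_-$. The conjugates of these elements in the Kostant slice of $\g_+$ therefore lie in $\F^\Gamma$, and they are dense in it. So an identity between operators on the free module $(\g_-)^x_P$ can be checked on the root spaces of the $\pm\beta_i$. Below, powers of $x$ are taken in the natural module of $\g_+$, and modulo scalars for $\slf_8$.

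For $F_4(a_1)$ take $\sum z_i=0$ and $\beta=\frac12(1,1,1,1)$. Then $(\ad x^3)^2$ acts as $p=\frac14(\sum z_i^3)^2$. This element is indecomposable in the ring $\C[\sum z_i^2,\sum z_i^4,p]$, which contains $P$. So $\bar p\neq0$.

For $E_8(a_4)$ index the eight coordinates by $(\epsilon_1,\epsilon_2,\epsilon_3)\in\{\pm1\}^3$, and put $\epsilon_0=1$. Take
$$z=\sum_{i=0}^3t_i\epsilon_i,\qquad\beta_i=\tfrac12\epsilon_1\epsilon_2\epsilon_3\epsilon_i\quad(0\le i\le3).$$
With $\pi_i=\prod_{j\ne i}t_j$ and $q=\sum t_j^2\in P$, the multinomial theorem gives
$$\beta_i(z^3)=24\pi_i,\qquad\beta_i(3z^5-10qz^3)=480\,t_i^2\pi_i.$$
So $\ad(x^3)\ad(3x^5-10qx^3)$ acts as a nonzero multiple of $p=(t_0t_1t_2t_3)^2$.

For $E_6(a_1)$ in $E_7$ use the same $z$ and $\beta_i$, with $t_0=0$. The root $\beta_0$ kills $z^2$ and $z^4$, and $\beta_0(z^3)=24t_1t_2t_3$. For $\{i,j,k\}=\{1,2,3\}$ we have
$$\beta_i(z^3)=0,\qquad\beta_i(z^2)=8t_jt_k,\qquad\beta_i(z^4-2qz^2)=32t_i^2t_jt_k.$$
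So $\frac1{576}(\ad x^3)^2+\frac1{256}\ad(x^2)\ad(x^4-2qx^2)$ acts as $p=(t_1t_2t_3)^2$. In the last two cases $P$ consists of symmetric functions of the $t_i^2$, among which $p$ is indecomposable. So $\bar p\neq0$.

\emph{Case (ii): $A_4$ in $E_7$, and $E_6(a_1)$ and $D_7(a_2)$ in $E_8$.} By Lemma~\ref{L:points}(3), the space $\cc$ is a quotient of its analogue for $\g^H$, and quadratic relations pass to this quotient.

For $A_4$ take $H$ to be a root $\mathrm{SL}_2$. Then $\g^H=\so_{12}$ and $e$ has partition $(5,5,1,1)$. The weights of $\cc$ are $1,2,4$. So, in the notation of Section~\ref{s:classical}, the images of $y_1,y_3$ span $\cc^-$, and $x_2$, the only generator of weight $4$, has nonzero image. It is good by Lemma~\ref{L:classical}.

For $E_6(a_1)$ in $E_8$ take $\g^H=E_7$. The weights of $\cc$ are $2,3,4,6$. For $E_7$ they are $1,2,3,4,6$, with the invariants in even weights. So the good vector of weight $6$ from Case (i) has nonzero good image.

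For $D_7(a_2)$ let $H$ be the subgroup of order two in the torus $R^\circ$. Then $\g^H=\so_{16}$ and $e$ has partition $(9,5,1,1)$. The weights of $\cc$ are $1,2,4$, so the image of $y_3$ spans $\cc^-$ and the image of $x_2$ is good. We must show that it is nonzero. The ring $P$ has even weights, so $y_1$ and $y_3$ vanish on $\F^\Gamma$, and $x$ belongs to the block diagonal family of Section~\ref{s:classical}. The plane $\F^\Gamma$ is a component of $e+X$. Both sheets are induced from zero orbits, of the Levi subalgebras $2A_3$ and $A_4+2A_1$. So a generic $x$ is semisimple, and its eigenvalues are linear forms on a plane $\z(\lf)$ on which $\kappa$ is nondegenerate. Write $q_2=(u^2-\alpha^2)(u^2-\beta^2)$. If $x_2=\alpha^2\beta^2$ were decomposable in $P$, then $\alpha^2$ and $\beta^2$ would be constant multiples of $\kappa(x,x)$. This forces $\alpha=\beta=0$. Then the minimal polynomial $f_1$ has a repeated root, a contradiction.

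\emph{Case (iii): $E_8(b_4)$.} We use the listed splitting. Thus $\g_+=\kf\oplus\af$ with $\kf$ of type $E_7$, the element $e'$ is subregular in $\kf$, and $\g_-=\mathbf{56}\otimes V_1$. Write $x=x'+x_0$ accordingly. Let $\gamma$ be a root of $\kf$, and identify $\gamma^\perp$ with the Cartan subalgebra $\C^6$ of $\so_{12}$. The subregular sheet gives a finite surjection $\C^6/W(D_6)\to\F(\kf,e')$. It is an isomorphism, since both sides are affine spaces with weights $2,4,6,6,8,10$.

The weights of $\mathbf{56}$ are $\pm\epsilon_i\pm\gamma/2$ and the vectors $\frac12(\pm1,\dots,\pm1)$ with an odd number of minus signs. Let $x_0$ have eigenvalues $\pm t$, and let $x'$ correspond to
$$z=(t,3t,z_3,\dots,z_6),\qquad z_3+\dots+z_6=0.$$
The four weights $\epsilon_1\pm\gamma/2$ and $\sigma_\pm=\frac12(-1,1,\pm(1,1,1,1))$ take the value $t$ on $z$. So $\dim\g^x\geq10+8=\dim\g^e$, and by dimension these points fill $\F^\Gamma$. Let $\xi\in\kf^{x'}_P$ be the gradient of a function of weight $4$ which restricts to $\frac14\sum z_i^4$ on $\F(\kf,e')$. Generically, after conjugating $x'$ to $z$, we have $\xi\in(z_1^3,\dots,z_6^3)+\slf_2(\gamma)$. Evaluating $\sigma_+$ shows that $13t^3+\pi/2$ is an eigenvalue of $\ad\xi$ on $\g_-^x$, where $\pi=z_3^3+\dots+z_6^3$.

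Consider the module $N=(\g_-)_P^x/[x_0,(\g_-)_P^x]$ over $\bar P=P/(t^2)$. Under the triple of $e'$ we have $\mathbf{56}=V_5\oplus V_{11}\oplus V_{15}\oplus V_{21}$. So $N$ has four generators, of weights $3,6,8,11$, and the first of them, $\nu$, lifts a basis of $\cc^-$. The weights of $\cc$ are $2,2,3,4,6$, so $\bar P$ is a polynomial ring with generators of weights $2,4,6$. When $t=0$ we have $(\ad x_0)^2=0$ on the eight dimensional space $\g^x_-$. Hence $N$ is free, and $\ad x_0$ has four Jordan blocks of size two there. The operator $\ad\xi$ raises weights by $3$. By parity, $(\ad\xi)^2\nu=p\nu$ for some $p\in\bar P$ of weight $6$, and $\bar p$ is good.

To compute $p$, take a generic point with $t=0$. The semisimple part of $x$ has centraliser of type $A_3^\perp=D_5$. As $\dim\g^x=18$, the nilpotent part has partition $(3,3,3,1)$. So $\g^x$ has Levi factor $\so_3$, and as a module for it $\g^x\cong V_4\oplus V_2^{\oplus3}\oplus V_0^{\oplus4}$. The eigenvalues of $\ad\xi$ on $\g^x$ are therefore $\pm2\theta$ once, $\pm\theta$ four times and $0$ eight times, for some $\theta$. We have $\theta\neq0$ because $\pi/2$ is an eigenvalue. By specialisation from generic $t$, all eight zeros occur on $\g_+^x$. The multiplicities on $\g^x_-$ are even, because $\xi$ commutes with $x_0$. So the only eigenvalues on $\g^x_-$ are $\pm\theta=\pm\pi/2$, and $p=\pi^2/4$.

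Finally, $\sum z_i^2$, $\sum z_i^4$ and $p$ are algebraically independent, while $\bar P$ has only two generators of weight less than $6$. So $\bar p\ne0$, and it is independent of $c_s$, which has weight $2$.
\end{proof}

This completes the proof of Theorem~\ref{T:model}.

\section{The fourteen orbits}

By Lemma~\ref{L:standard}(2), the map \eqref{e:premet} fails to be bijective as soon as $\E$ has a nonstandard point. For the six rigid orbits of Table~\ref{t:bad}, $\E$ has two points \cite{Pr14,PS}. For $C_3(a_1)$ in $F_4$ and $A_3+A_1$ in $E_6$ it has an isolated point \cite[\S4]{BG}. In these eight cases Lemma~\ref{L:standard}(1) gives a nonstandard point. We now treat the other six.

\subsection{Parabolic induction}

\begin{Lemma}\label{L:induction}
Suppose that $Ge$ is induced from the orbit of $e_1$ in a Levi subalgebra $\lf$. If $\E(\lf,e_1)$ has a nonstandard point, then so has $\E(\g,e)$.
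\end{Lemma}
\begin{proof}
Let $J_1\subseteq U(\lf)$ be the ideal of a nonstandard point. Choose a countable field $F\subseteq\C$ containing the values on coroots of the infinitesimal characters of $J_1$ and of the finitely many ideals $J_0$ attached to rigid data. Twisting $J_1$ by a character of $\lf$, we may assume that its infinitesimal character $\lambda$ takes values in $F$ on the coroots of $\lf$ and on no others. We normalise induction so that it preserves infinitesimal characters.

By \cite[Theorem~1.2.1 and \S6.4]{Lo11b}, we have $\Ind_\lf^\g J_1=J(\eta)$ for some $\eta\in\E(\g,e)$. Suppose that this ideal is standard, induced from a twist of some $J_0\subseteq U(\lf_0)$. After conjugating, we may assume that the twist has infinitesimal character $\lambda$. The choice of $F$ forces $\lf_0\subseteq\lf$. By induction in stages, $\Ind_\lf^\g J_1=\Ind_\lf^\g J_2$ for a standard ideal $J_2\subseteq U(\lf)$ with infinitesimal character $\lambda$.

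All integral roots of $\lambda$ are roots of $\lf$. So induction sends the annihilator of a simple highest weight $\lf$-module with this infinitesimal character to the annihilator of the simple $\g$-module with the same parameter. On both sides, equality of annihilators is governed by the left cells of the same integral Weyl group \cite{Ja}. Hence $J_1=J_2$, a contradiction.
\end{proof}

By \cite{dGE}, the orbits $D_6(a_2)$ in $E_7$ and $E_7(a_2)$ in $E_8$ are induced from $A_3+A_1$ in $E_6$. The orbit $D_7(a_1)$ is induced from $(A_3+A_1,0)$ in $E_6+A_1$, and $E_7(a_5)$ in $E_8$ is induced from $(A_3+A_1)'$ in $E_7$. So Lemma~\ref{L:induction} applies to these four orbits.

\subsection{Rational Cherednik algebras}
Let $\mathsf U_c(n)$ be the spherical rational Cherednik algebra of $\Sy_n$ acting on its reflection representation. We normalise $c$ so that $\mathsf U_{1/n}(n)$ has a one dimensional module. For $c>0$ the two-sided ideals form a chain and are determined by their supports \cite[Theorem~5.8.1]{Lo12}, and the simple quotient of the polynomial representation has the smallest possible support \cite{Et}. So every proper ideal of $\mathsf U_c(n)$ annihilates the vector $1$ in this simple quotient. That vector is a lowest weight vector for the standard subalgebra $\slf_2\subseteq\mathsf U_c(n)$, of weight $\frac{n-1}2-c\binom n2$.

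\begin{Lemma}\label{L:cherednik}
For the orbits $D_6(a_2)$ and $E_6(a_3)+A_1$ in $E_8$, the scheme $\E$ has a nonstandard point.
\end{Lemma}
\begin{proof}
Let $\Ob$ be the orbit $E_8(a_7)$. By \cite{FJLS2}, the slice of $\overline\Ob$ at $A_4+A_3$ is $(\hf\oplus\hf^*)/\Sy_5$, where $\hf$ is the reflection representation. Its seven leaves correspond to the seven orbits of the special piece of $\Ob$. Each of these orbits thus determines a parabolic subgroup $W\subseteq\Sy_5$, and the slice of $\overline\Ob$ at that orbit is $(\hf_W\oplus\hf_W^*)/W$. This identification can be taken to be graded and Poisson. Indeed, the Kazhdan action becomes linear on the smooth local cover, and the coordinates there have Kazhdan degree $1$, since the symplectic form has degree $2$ and no nonconstant function on the slice has smaller degree.

Our two orbits have codimension four in $\overline\Ob$, so they correspond to $\Sy_3$ and $\Sy_2\times\Sy_2$. If $W=\Sy_3$ put $d=3$ and $W'=\Sy_4$. If $W=\Sy_2\times\Sy_2$ put $d=2$ and $W'=\Sy_3\times\Sy_2$. Let $e'$ lie in the orbit corresponding to $W'$, and write $\dagger'$ for Losev's functor at $e'$. The quadratic invariants of the factor $\Sy_{d+1}$ of $W'$ form a copy of $\slf_2$. It is the image of a subalgebra $\slf_2\subseteq\g^{e'}(0)\subseteq U(\g,e')$. Let $\Theta$ be the Casimir element of this subalgebra, normalised to act as $(k-1)^2$ on a lowest weight vector of weight $k$.

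The group $W$ is its own normaliser in $W'$. So $Ge$ meets the slice at $e'$ in $\C^2\setminus\{0\}$, with the natural action of $\slf_2$. This space is simply connected. Hence, for any quantization $\A_z$ of a cover of $Ge$, the algebra $(\A_z)_{\dagger'}$ is a product of copies of the first Weyl algebra, in which $\Theta=\frac14$. Thus
\begin{equation}\label{e:quarter}
\Theta-\tfrac14\in J(\eta)_{\dagger'}\quad\text{for every standard point }\eta\in\E(\g,e).
\end{equation}

Now let $\A$ be a filtered quantization of $\C[\Ob]$. Then $\A_\dagger$ and $\A_{\dagger'}$ quantize symplectic quotient singularities, so they are spherical Cherednik algebras. Their parameters are determined by the slice algebras at the leaves of codimension two. All these leaves lie in the single orbit $E_7(a_5)$, and the slice parameter of $\A$ at that orbit can be prescribed freely. (For these facts see \cite[\S3]{Lo22}.) So we may choose $\A$ such that all the parameters equal $1/d$. Then $\A_\dagger$ is a tensor power of $\mathsf U_{1/d}(d)$, and it has a character. Let $\eta$ be its pullback to $U(\g,e)$.

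Put $I=\A J(\eta)\A$. The character kills $I_\dagger$, so the support of $\A/I$ contains $e$, and hence also $e'$. Therefore $I_{\dagger'}$ is a proper ideal. If $\eta$ were standard then, by \eqref{e:quarter}, the element $\Theta-\frac14$ would generate a proper ideal in the tensor factor $\mathsf U_{1/d}(d+1)$ of $\A_{\dagger'}$. It would then annihilate a lowest weight vector of weight $\frac d2-\frac{d+1}2=-\frac12$. But $\Theta$ acts on that vector as $\frac94$. So $\eta$ is not standard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:model} and (F1) show that (4) implies both (2) and (3). Condition (2) implies (1) by (F1). Condition (3) implies (1) because the two sides of \eqref{e:premet} then have the same cardinality. Finally, we have found a nonstandard point for every orbit of Table~\ref{t:bad}, so (1) implies (4) by Lemma~\ref{L:standard}(2).
\end{proof}

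\end{document}
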